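\documentclass[letterpaper,11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\var}{\mathsf{var}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\sbd}{\mathsf{sb}}
\newcommand{\univ}{\mathsf{univ}}
\newcommand{\TW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\Wone}{\mathrm{W}[1]}

\title{Strong Backdoors of Quasi-Polynomial Size\\ to Bounded Treewidth SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of variables of a CNF formula is a strong backdoor set to treewidth $t$ if every assignment to it leaves a formula whose incidence graph has treewidth at most $t$. A small set of this kind makes SAT and \#SAT easy, provided that it can be found. Gaspers and Szeider showed that if there is one of size $k$, then one of size $2^k$ can be found in cubic time, for constant $k$ and $t$. Exact detection was recently shown to be W[1]-hard for $t\ge 2$.

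We study how small a backdoor set a fixed-parameter algorithm can guarantee.
\begin{enumerate}
\item[(1)] Size $k^{(1/2+o(1))\log_2 k}$ can be achieved, for every $t$ and in almost linear time.
\item[(2)] For $t\ge2$, no size polynomial in $k$ can be achieved unless $\FPT=\Wone$.
\item[(3)] For $t\ge2$, the constant $1/2$ in (1) cannot be lowered unless planted cliques can be detected in time $n^{o(\log n)}$.
\end{enumerate}
Both lower bounds hold for 3-CNF formulas. We also show that \#SAT can be solved in linear time on formulas that have a backdoor set of constant size.

The algorithm enforces pairwise consistency among the candidates for the $k$ backdoor variables, and then selects candidates along a universal forest. The selected variables serve exponentially many reduced formulas at once.
\end{abstract}

\section{Introduction}

\paragraph{Background.}
Bounded treewidth and small backdoor sets are two standard explanations for why an instance of SAT may be easy. Let $\TW_{\le t}$ be the class of CNF formulas whose incidence graph has treewidth at most $t$. For these formulas even the number of satisfying assignments can be computed in linear time~\cite{SS10}. Backdoor sets, due to Williams, Gomes, and Selman~\cite{WGS03}, extend such a tractable class to formulas that are close to it. A set $B$ of variables is a \emph{strong $\TW_{\le t}$-backdoor set} of $F$ if each of the $2^{|B|}$ assignments to $B$ reduces $F$ to a member of $\TW_{\le t}$. We write $\sbd_t(F)$ for the minimum size of such a set.

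To use a backdoor set one has to find it. For fixed $t$, call an algorithm a \emph{size-$g(k)$ approximation} if, given $F$ and $k$, it either finds a strong $\TW_{\le t}$-backdoor set of size at most $g(k)$ or correctly reports that $\sbd_t(F)>k$, in time $f(k)|F|^{O(1)}$ for a computable function $f$. Gaspers and Szeider~\cite{GS13} gave a size-$2^k$ approximation with cubic running time, and asked whether size $k$ is possible. Bilyk, Munduzbaev, Sharma, and Siam~\cite{BMSS26} recently showed that it is for $t=1$, and that the problem is W[1]-hard for every $t\ge2$. To our knowledge, for $t\ge2$ the whole range between $k$ and $2^k$ has remained open.

\paragraph{Contribution.}
Our main result replaces the exponential bound by a quasi-polynomial one. Logarithms are to base $2$. For $k\ge1$ and $H=\lceil\log k\rceil$, let
\[
 \univ(k):=k\cdot 2^{H(H+1)/2}\cdot\bigl(8\ln(2k)+2\bigr)^{H+1}=k^{\frac12\log k+O(\log\log k)}.
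\]

\begin{theorem}\label{thm:main}
There is an algorithm that, given a CNF formula $F$ and integers $k\ge1$ and $t\ge0$, either finds a strong $\TW_{\le t}$-backdoor set of $F$ of size at most
\[k+\univ(k)=k^{(1/2+o(1))\log k},\]
or correctly reports that $\sbd_t(F)>k$. For every $\varepsilon>0$ its running time is at most $f(k,t)\,|F|^{1+\varepsilon}$ for a computable function $f$.
\end{theorem}

\noindent
The algorithm has two phases. The first finds at most $k$ variables such that every assignment to them leaves a formula of treewidth bounded in terms of $k$ and $t$. This produces up to $2^k$ formulas, for which we need a common backdoor set. Treating them separately, as is done in~\cite{GS13}, is what costs exponentially many variables. Their union may have large treewidth, so dynamic programming does not apply to them jointly.

The second phase expresses the task by equality constraints on $k$ unknowns, in such a way that the constraints from any one formula are nested along a binary tree. We do not solve this system. We only make it pairwise consistent, and unfold it along a forest that accommodates every binary tree with $k$ labeled leaves. The size of this forest does not depend on the number of formulas.

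The first phase takes linear time. It therefore also improves the cubic counting algorithm of~\cite{GS13}. As there, arithmetic operations have unit cost.

\begin{theorem}\label{thm:count}
For all constants $k\ge1$ and $t\ge0$ there is a linear-time algorithm that, given a CNF formula $F$, counts its satisfying assignments or correctly reports that $\sbd_t(F)>k$.
\end{theorem}

\noindent
One would like the size in Theorem~\ref{thm:main} to be polynomial. We show that this is impossible under the standard assumption of parameterized complexity. Moreover, the exponent is optimal up to a factor $O(\log\log k)$ if finding a clique of size $r$ requires time $n^{r^{\Omega(1)}}$.

\begin{theorem}\label{thm:w1}
Fix $t\ge2$, and restrict the input to 3-CNF formulas.
\begin{enumerate}
\item[(a)] If there is a size-$k^c$ approximation for some constant $c$, then $\FPT=\Wone$.
\item[(b)] Let $0<\delta<1$. If there is a size-$k^{(\delta/256)\log k/\log\log k}$ approximation for large $k$, then the existence of an $r$-clique in an $n$-vertex graph can be decided in time $f(r)\,n^{O(r^\delta)}$.
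\end{enumerate}
\end{theorem}

\noindent
Our last result matches Theorem~\ref{thm:main}, including the constant. In the \emph{planted clique problem} with exponent $\gamma\in(0,1/2)$, one has to distinguish the random graph $G(n,1/2)$ from the same graph with a clique added on $\lceil n^\gamma\rceil$ random vertices. The Strongish Planted Clique Hypothesis of Manurangsi, Rubinstein, and Schramm~\cite{MRS21} asserts that, for some $\gamma$, this cannot be done with bounded error in time $n^{o(\log n)}$.

\begin{theorem}\label{thm:sharp}
Fix $t\ge2$ and $\varepsilon>0$. Suppose that there is a size-$k^{(1/2-\varepsilon)\log k}$ approximation for 3-CNF formulas and large $k$. Then, for every $\gamma$, the planted clique problem can be solved in time $n^{o(\log n)}$ with error probability $o(1)$.
\end{theorem}

\noindent
The exact constant thus rests on a much stronger hypothesis than $\FPT\ne\Wone$, from which we obtain only a superpolynomial bound. Refutations of the Exponential Time Hypothesis have recently been announced (see the account in~\cite{BMSS26}). We do not use that hypothesis, and we have stated each lower bound as an unconditional implication.

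\paragraph{Related work.}
The closest earlier papers are~\cite{GS13} and~\cite{BMSS26}. Our first phase follows the strategy of~\cite{GS13}: take many disjoint obstructions, cut them into regions, and branch on the variables that are adjacent to many regions. We give a shorter, weighted version of that argument, which runs in linear time. The search for a common backdoor set of several formulas is made explicit in~\cite{BMSS26}, and the hardness proof there passes through a simultaneous vertex deletion problem, as ours do.

Fomin et al.~\cite{FLMRS15} solve SAT via treewidth backdoors in linear time when clauses have bounded length. Lokshtanov, Panolan, and Ramanujan~\cite{LPR22} and Dreier et al.~\cite{DGGSW26} detect weak backdoor sets in wider classes of formulas. The W[2]-hardness of strong backdoor detection in~\cite{LPR22} relies on tautological clauses~\cite{BMSS26}, which are excluded here and in~\cite{GS13}.

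We use several ideas from other areas. Guessing depths in a balanced tree in order to obtain equality constraints is known from the evaluation of intersection joins~\cite{ACKO22}. That arc consistency suffices for tree-shaped constraints is classical~\cite{Freuder82}. Quasi-polynomial universal trees of a different kind occur in the study of parity games~\cite{CDFJLP19}. Our reductions test equality by error-correcting codes, as in~\cite{KLM19}, and compare assignments on overlapping subsets, as in~\cite{DM18}. The entropy argument in Subsection~\ref{sub:dense} is adapted from the theory of random walks~\cite{KV83,BDKY15}.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. The letter $f$ denotes a computable function, not always the same one. In a rooted tree, a node counts as lying below itself.

\paragraph{Formulas and backdoors.}
No clause contains a variable together with its negation. The \emph{incidence graph} $\inc(F)$ joins each clause of $F$ to its variables, and its edges are labeled by the signs of the occurrences. The size $|F|$ is its number of vertices and edges. For an assignment $\tau\in2^X$ to a set $X$ of variables, $F[\tau]$ arises by deleting the satisfied clauses and the falsified literals. As in~\cite{GS13}, clauses keep their identity. So, up to isolated variables, $\inc(F[\tau])$ is obtained from $\inc(F)$ by deleting $X$ and the satisfied clauses.

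We abbreviate ``strong $\TW_{\le t}$-backdoor set'' to \emph{$t$-backdoor}, and we allow it to contain variables that do not occur in the formula. The following facts are immediate. A superset of a $t$-backdoor is a $t$-backdoor. If $B$ is a $t$-backdoor of $F$, then $B\setminus X$ is a $t$-backdoor of $F[\tau]$ for every $\tau\in2^X$. If $S$ is a $t$-backdoor of $F[\tau]$ for every $\tau\in2^X$, then $X\cup S$ is a $t$-backdoor of $F$.

\paragraph{Treewidth.}
Treewidth does not increase under taking minors, and a graph with $n$ vertices and treewidth at most $t$ has at most $tn$ edges. Every graph whose treewidth exceeds a computable function of $r$ contains a subdivision of the $r$-wall~\cite{RST94}. For constant $w$ we use two linear-time algorithms. The first, by Perkovi\'c and Reed~\cite{PR00}, extends Bodlaender's algorithm~\cite{Bod96}. It finds either a tree decomposition of width at most $w$, or a subgraph of treewidth greater than $w$ together with a tree decomposition of that subgraph of width at most $2w$. The second, by Bodlaender and Hagerup~\cite{BH98}, turns a tree decomposition of width $w$ of an $n$-vertex graph into a rooted binary one of width at most $3w+2$ and depth $O(\log n)$.

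\paragraph{Logic and automata.}
On graphs of bounded treewidth, sets of vertices and edges that satisfy a fixed formula of monadic second order logic (MSO) can be found in linear time if they exist~\cite{Cou90,ALS91,FFG02}. We also need the translation to automata behind this result. From an MSO formula $\varphi(B)$ and a width bound one can compute a deterministic bottom-up tree automaton $\cA$ with the following property. Suppose we are given a labeled graph and a rooted binary tree decomposition within the width bound, in which every vertex $x$ of a set $V$ has a leaf of its own with bag $\{x\}$. Then the tree can be labeled in linear time so that, for all $B\subseteq V$, the automaton accepts the tree with the leaves of $B$ marked if and only if $\varphi(B)$ holds.

The property ``$B$ is a $t$-backdoor'' is expressible in MSO over $\inc(F)$; see~\cite{GS13}. The formula says that, whichever subset of $B$ is set to true, the remaining graph contains none of the forbidden minors for treewidth $t$. These are finite in number and computable~\cite{AGK08}.

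\paragraph{Small families.}
Let $K=2^\kappa$ with $\kappa\ge1$. A \emph{$p$-random} subset of $[K]$ contains each element independently with probability $p$. A family $\cF$ of subsets of $[K]$ is \emph{$q$-small} if there is a family $\cG$, called a \emph{$q$-cover}, such that every member of $\cF$ contains a member of $\cG$ and $\sum_{G\in\cG}q^{|G|}\le1/2$. The members of a $q$-cover are necessarily nonempty.

\begin{theorem}[Park and Pham~\cite{PP24}]\label{thm:pp}
There is an absolute constant $L\ge1$ such that the following holds for every integer $j\ge1$. If $\cF$ is not $q$-small and $jLq\kappa\le p\le1$, then a $p$-random subset of $[K]$ contains a member of $\cF$ with probability at least $1-2^{-j}$.
\end{theorem}

\noindent
The case $j=1$ follows from Theorem~1.1 of~\cite{PP24}, and the general case by taking the union of $j$ independent samples.

\section{The algorithms}

Each of the two phases is described by one lemma. We first derive the theorems, and prove the lemmas in the subsections that follow. All hidden constants are computable from the parameters, and the algorithms are uniform in them.

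\begin{lemma}\label{lem:one}
There is a computable function $w(k,t)$ and, for constant $k\ge1$ and $t\ge0$, a linear-time algorithm that, given $F$, finds a $w(k,t)$-backdoor of size at most $k$ or correctly reports that $\sbd_t(F)>k$.
\end{lemma}

\begin{lemma}\label{lem:two}
Let $k,\alpha\ge1$ and $w$ be constants and let $\varphi(B)$ be an MSO formula. Suppose we are given $\alpha$ labeled graphs of size at most $n$ and treewidth at most $w$, all containing a vertex set $V$. Suppose that in each of them the subsets of $V$ that satisfy $\varphi$ are closed under taking supersets in $V$. In time $O(n\log^{\alpha k}n)$ we can find a set $S\subseteq V$ with $|S|\le\univ(k)$ that satisfies $\varphi$ in all the graphs, or correctly report that no subset of $V$ of size at most $k$ does.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=|F|$. Unless Lemma~\ref{lem:one} reports that $\sbd_t(F)>k$, it gives a $w(k,t)$-backdoor $X$ with $|X|\le k$. Let $V=\var(F)$. Apply Lemma~\ref{lem:two} to the graphs $\inc(F[\tau])$, $\tau\in2^X$, with the missing members of $V$ added as isolated variables, and to the property of being a $t$-backdoor.

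Every $t$-backdoor of $F$ is one of each $F[\tau]$, so a negative report implies $\sbd_t(F)>k$. Otherwise we obtain a set $S$ and output the $t$-backdoor $X\cup S$. The running time is $f(k,t)\,n\log^{k2^k}n$. The claimed bound follows since $\ln^c n\le(c/\varepsilon)^c n^\varepsilon$ for all $c,\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Apply Lemma~\ref{lem:one}. If it returns a set $X$, then for each $\tau\in2^X$ count the assignments to $\var(F)\setminus X$ that satisfy $F[\tau]$, and add the results. Each $F[\tau]$ has bounded treewidth, so this takes linear time~\cite{SS10}.
\end{proof}

\subsection{Reducing the treewidth to a constant}

Here we prove Lemma~\ref{lem:one}. An \emph{obstruction} is a connected subgraph of maximum degree at most $3$ that has the $(t+2)\times(t+2)$ grid as a minor. Its treewidth exceeds $t$. Put
\[h:=2(k+t),\qquad N:=2^{k+3}(t+1).\]
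Choose $w=w(k,t)$ so that every graph of treewidth greater than $w$ contains $2^kN+k$ vertex-disjoint obstructions. This is possible because a sufficiently large subdivided wall contains them.

\begin{lemma}\label{lem:hit}
If $\inc(F)$ has treewidth greater than $w$, then we can compute in linear time a set $S^*\subseteq\var(F)$ of constant size that meets every $t$-backdoor of $F$ of size at most $k$.
\end{lemma}

\begin{proof}
Compute a subgraph of treewidth between $w+1$ and $2w$, and use an MSO formula to find $2^kN+k$ disjoint obstructions in it. For every family $\cO$ of $N$ of these obstructions we do the following. Adjacency always refers to $\inc(F)$.

Let $Z$ be the set of variables that lie in no member of $\cO$ and have a neighbor in every member. If $|Z|\le2h$, add $Z$ to $S^*$.

Otherwise, traverse a rooted spanning tree of each $W\in\cO$ from the leaves up. At a vertex $v$, let $R$ be the set of vertices below $v$ that have not yet been put into a region. If $R$ has at least $h$ neighbors in $Z$, declare it a \emph{region} with \emph{top} $v$. Regions are connected and pairwise disjoint. The \emph{weight} $\omega(R)\ge h$ of a region is its number of neighbors in $Z$. Let $I(R)$ be the set of neighbors of $R\setminus\{v\}$ in $Z$. Since $v$ has at most three children, $|I(R)|<3h$. The part of $W$ left over at the end has fewer than $h$ neighbors in $Z$. So the total weight $\omega$ of all regions satisfies
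\[\omega\ge N(|Z|-h)\ge N|Z|/2.\]
Add to $S^*$ every $z\in Z$ with $\sum_{R:\,z\in I(R)}\omega(R)\ge\omega/(2k)$. There are at most $6kh$ such variables. The traversal passes only sets of fewer than $h$ variables from child to parent, so it takes linear time.

Now let $B$ be a $t$-backdoor with $|B|\le k$. At least $2^kN$ of the obstructions are disjoint from $B$. Among them there is a family $\cO$ of $N$ obstructions that all have the same set $B'$ of neighbors in $B$. Thus $B'\subseteq Z$. Also $B'\ne\emptyset$, as otherwise these obstructions would survive every assignment to $B$. If $|Z|\le2h$, we are done.

Otherwise call a region $R$ \emph{free} if $I(R)\cap B=\emptyset$. Only the top of a free region can have a neighbor in $B$. As no clause contains complementary literals, some assignment to $B$ leaves the whole region intact. By averaging, there is one $\tau\in2^B$ such that the family $Q$ of free regions left intact by $\tau$ carries at least a $2^{-k}$ fraction of the weight of all free regions.

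Contracting the regions in $Q$ gives a bipartite graph with sides $Q$ and $Z\setminus B$ whose treewidth is at most $t$. Counting its edges, we get
\[\sum_{R\in Q}(\omega(R)-k)\le t\,(|Q|+|Z|).\]
Since $\omega(R)-k-t\ge\omega(R)/2$, the weight of $Q$ is at most $2t|Z|$. Hence the free regions have total weight at most $2^{k+1}t|Z|\le N|Z|/4\le\omega/2$. The regions with $I(R)\cap B\ne\emptyset$ therefore have weight at least $\omega/2$, and some member of $B$ was added to $S^*$.
\end{proof}

\noindent
To prove Lemma~\ref{lem:one}, start with $X=\emptyset$. If every $\inc(F[\tau])$, $\tau\in2^X$, has treewidth at most $w$, output $X$. Otherwise abandon the branch if $|X|=k$. If $|X|<k$, apply Lemma~\ref{lem:hit} to some $F[\tau]$ of larger treewidth, and branch on which variable of $S^*$ to add to $X$. The search tree has constant size. If $B$ is a $t$-backdoor of size at most $k$, then some branch maintains $X\subseteq B$, because $B\setminus X$ is a $t$-backdoor of $F[\tau]$ and so meets $S^*$. This branch is never abandoned. Hence we may report $\sbd_t(F)>k$ if all branches fail.

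\subsection{Solving many instances of small treewidth at once}

Here we prove Lemma~\ref{lem:two}. If $|V|\le k$, it suffices to test $V$ itself. Otherwise, by closure under supersets, we only need to consider solutions of size exactly $k$.

For each graph, compute a rooted binary tree decomposition of constant width, size $O(n)$, and depth $O(\log n)$. Give every $x\in V$ a leaf of its own, attached to a copy of the topmost bag that contains $x$, and identify $x$ with this leaf. Add empty leaves so that each inner node has two children. Size and depth grow by a constant factor. Label the tree for the automaton $\cA$ of $\varphi$. We say that $B\subseteq V$ is \emph{accepted} if $\cA$ accepts when exactly the leaves in $B$ are marked.

We first consider one such tree $D$. A \emph{shape} is a rooted tree whose leaves are distinct members of $[k]$ and whose inner nodes have a left and a right child. We write $u\wedge v$ for the lowest common ancestor of two leaves. A \emph{sketch} for $D$ consists of
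\begin{itemize}
\item a shape with leaf set $[k]$,
\item for each inner node $\nu$, a depth $\delta(\nu)$ that occurs in $D$, strictly increasing from parent to child, and
\item for each node $\nu$ other than the root, a state $q(\nu)$ of $\cA$.
\end{itemize}
There are $O(\log^{k-1}n)$ sketches.

Fix a sketch. We say that $x\in V$ \emph{fits} $u\in[k]$ if $x$ is deeper than $\delta(\nu)$ for all proper ancestors $\nu$ of $u$ and passes the following test. Start at $x$ in the state that $\cA$ gives to this leaf when it is marked, and walk to the root of $D$. A step from a node $a$ to its parent $b$ is made as follows.
\begin{itemize}
\item Suppose that $b$ has depth $\delta(\nu)$ for a proper ancestor $\nu$ of $u$. Let $\nu'$ be the child of $\nu$ towards $u$, and $\nu''$ the other child. Require that $a$ and $\nu'$ are both left or both right children, and that the current state is $q(\nu')$. Apply the transition at $b$, using $q(\nu'')$ for the sibling of $a$.
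\item Otherwise apply the transition at $b$, using for the sibling of $a$ its state in the run without marks.
\end{itemize}
Finally, require that the state at the root is accepting. If $x$ fits $u$ and $y$ fits $v\ne u$, we say that they \emph{agree} if they have the same ancestor at depth $\delta(u\wedge v)$.

\begin{lemma}\label{lem:sketch}
A set of $k$ members of $V$ is accepted if and only if it can be written as $\{x_1,\dots,x_k\}$ so that, for some sketch, each $x_u$ fits $u$ and every two of them agree. Any $x_1,\dots,x_k$ that fit and agree in this way are distinct.
\end{lemma}

\begin{proof}
Given an accepted set, take the shape formed by its members and their lowest common ancestors. Record the depths of these ancestors, and the states of the accepting run at their children. Each test then retraces a path of that run.

Conversely, suppose that $x_1,\dots,x_k$ fit and agree. For an inner node $\nu$ of the shape, all $x_u$ with $u$ below $\nu$ have the same ancestor $p(\nu)$ at depth $\delta(\nu)$. By the left--right requirement, the paths from the root to $x_u$ and $x_v$ part exactly at $p(u\wedge v)$. So the $x_u$ are distinct. When we mark them, every sibling that a test treats as unmarked has indeed no marked leaf below it.

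We claim that for each inner node $\nu$ with child $\nu'$, the true run has state $q(\nu')$ at the corresponding child of $p(\nu)$. Take $u$ below $\nu'$. By induction from the leaves, the test of $x_u$ uses only true states until it reaches that child, where it checks for $q(\nu')$. This proves the claim. It follows that each test computes the true state at the root, which is therefore accepting.
\end{proof}

\noindent
We come to the combinatorial object that determines the size of the output. Consider a rooted forest whose nodes carry labels from $[k]$, with repetitions allowed. We define recursively that a node $\sigma$ \emph{covers} a shape $\Sigma$ if the label $u$ of $\sigma$ is a leaf of $\Sigma$, and every subtree that hangs off the path from the root of $\Sigma$ to $u$ is covered by some child of $\sigma$. The forest is \emph{universal} if every shape with leaf set $[k]$ is covered by one of its roots.

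\begin{lemma}\label{lem:univ}
There is a universal forest with at most $\univ(k)$ nodes.
\end{lemma}

\begin{proof}
Call a leaf $u$ of a shape with $m$ leaves \emph{central} if every subtree hanging off the path to $u$ has at most $m/2$ leaves. Take a deepest node with more than $m/2$ leaves below it. All these leaves are central, so more than half of the leaves are.

For $j=0,\dots,H$ we define a random forest $U_j$. It has $d_j:=\lceil 2^{H-j}\cdot8\ln(2k)\rceil$ roots with independent uniform labels. Below each root we attach independent copies of $U_0,\dots,U_{j-1}$, whose roots become its children.

We show by induction that a fixed shape with $m$ leaves, where $2^{j-1}<m\le2^j$, is covered by a root of $U_j$ with probability at least $1-1/(2k)$. The label of a given root is a central leaf with probability at least $m/(2k)\ge2^{j-H-2}$. In that case there are fewer than $k$ hanging subtrees, each with at most $2^{j-1}$ leaves. By induction and the union bound, the children of the root cover all of them with probability at least $1/2$. So all roots fail with probability at most $\exp(-d_j2^{j-H-3})\le1/(2k)$.

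The number of shapes with leaf set $[k]$ is $(2k-2)!/(k-1)!<(2k)^k$. Hence the union of $k$ independent copies of $U_H$ is universal with positive probability. Finally, $|U_j|=d_j(1+\sum_{i<j}|U_i|)$, which gives
\[
 |U_H|\le\prod_{j=0}^H(1+d_j)\le\prod_{j=0}^H2^{H-j}\bigl(8\ln(2k)+2\bigr)=\univ(k)/k.\qedhere
\]
\end{proof}

\noindent
We can now describe the algorithm. It finds a forest $U$ as in Lemma~\ref{lem:univ} by exhaustive search, in time depending only on $k$. Then it tries every choice of one sketch for each of the $\alpha$ trees.
\begin{description}
\item[(A)] For $u\in[k]$, let $A_u$ be the set of members of $V$ that fit $u$ in all $\alpha$ sketches. For $u\ne v$, call $x\in A_u$ and $y\in A_v$ \emph{compatible} if they agree in all $\alpha$ sketches.
\item[(B)] As long as some $x\in A_u$ has no compatible partner in some $A_v$, $v\ne u$, delete $x$ from $A_u$. If some $A_u$ is empty at the end, discard this choice of sketches.
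\item[(C)] Otherwise traverse $U$ from the roots down. For a node $\sigma$ with label $u$, pick $x_\sigma\in A_u$. If $\sigma$ has a parent with a different label, pick $x_\sigma$ compatible with the choice at the parent; this is possible by (B). Output $S=\{x_\sigma:\sigma\in U\}$ and stop.
\end{description}
If every choice is discarded, the algorithm reports that there is no solution. This is correct: by Lemma~\ref{lem:sketch}, a common solution $\{x_1,\dots,x_k\}$ gives sketches for which $x_u$ is never deleted from $A_u$. (The first part of that proof works for any numbering of the set.)

Suppose that $S$ is output. Fix one of the $\alpha$ trees and its sketch.

\begin{claim}
If $\sigma$ has label $u$ and covers a subtree $\Sigma$ of the shape, then there are $x_v\in S\cap A_v$, for the leaves $v$ of $\Sigma$, that agree pairwise and satisfy $x_u=x_\sigma$.
\end{claim}

\noindent
Let $\Sigma_1,\Sigma_2,\dots$ be the subtrees that hang off the path to $u$, attached at nodes $\nu_1,\nu_2,\dots$ from the top down. Apply the claim inductively to each $\Sigma_i$ and a child $\sigma_i$ of $\sigma$ that covers it. All members of $S$ chosen for $\Sigma_i$ share their ancestor at depth $\delta(\nu_i)$ with $x_{\sigma_i}$. Since $x_{\sigma_i}$ is compatible with $x_\sigma$, they share it with $x_\sigma$ as well. So they agree with $x_\sigma$. They also agree with those chosen for $\Sigma_j$, $j>i$, because the relevant depth is $\delta(\nu_i)<\delta(\nu_j)$. This proves the claim.

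\medskip
As $U$ is universal, the claim applies to the whole shape. By Lemma~\ref{lem:sketch}, $S$ contains an accepted set, and so it satisfies $\varphi$. This holds in each of the $\alpha$ graphs.

There are $O(\log^{\alpha(k-1)}n)$ choices of sketches. Step (A) takes time $O(n\log n)$. For each pair $u,v$, compatibility means equality of two $\alpha$-tuples of tree nodes. We sort by these tuples and keep, for each tuple, a count of the remaining candidates on both sides. Then Step (B) takes time $O(n\log n)$ as well. This proves Lemma~\ref{lem:two}.

\section{The lower bounds}

Throughout this section $t\ge2$ is fixed. The two lower bounds follow from two reductions. A \emph{transversal} of a partition is a set with one member in each part.

\begin{lemma}\label{lem:clique}
Let $r$ be sufficiently large and let $d$ be even with $2\le d\le r$. Given a graph $\Gamma$ with $n$ vertices, we can compute in time $f(r)n^{O(d)}$ a 3-CNF formula $F$ and an integer $k$ with $2^d\le k\le r^{16d}$, such that $\sbd_t(F)\le k$ if $\Gamma$ has an $r$-clique, and $\sbd_t(F)>k^{d/16}$ otherwise.
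\end{lemma}

\begin{lemma}\label{lem:dense}
Let $\kappa$ be a sufficiently large integer, $K=2^\kappa$, and $d=\kappa-2-\lceil16\log\kappa\rceil$. Let $r$ be a multiple of $\kappa^K$. Given a graph $\Gamma$ whose $n$ vertices are partitioned into $r$ nonempty parts, we can compute in time $f(\kappa)n^{O(r/\kappa)}$ a 3-CNF formula $F$ with the following properties. If some transversal is a clique, then $\sbd_t(F)\le2K$. If every transversal spans fewer than $\frac34\binom r2$ edges, then $\sbd_t(F)\ge2^{d(d+1)/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
A size-$g(k)$ approximation distinguishes $\sbd_t(F)\le k$ from $\sbd_t(F)>g(k)$. Bounded values of $r$ are handled by brute force. For (a), apply Lemma~\ref{lem:clique} with $d=16\lceil c\rceil$. This solves the W[1]-complete clique problem in time $f(r)n^{O(1)}$.

For (b), let $d$ be the least even integer with $d\ge r^\delta$. Then $\log k\le16d\log r$ and $\log\log k\ge\log d\ge\delta\log r$. So $(\delta/256)\log k/\log\log k\le d/16$, and we decide the instance in time $f(r)n^{O(d)}$.
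\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\kappa$ tend to infinity with $n$ so slowly that $\kappa^K\le\log n$ and all factors of the running time that depend only on $\kappa$ are at most $n$. Let $r$ be the least multiple of $\kappa^K$ with $r\ge16\log n$, and split the vertices into $r$ parts of nearly equal size.

A planted clique meets every part with probability $1-o(1)$. In $G(n,1/2)$, by Hoeffding's inequality, some $r$ vertices span at least $\frac34\binom r2$ edges with probability at most $n^r\exp(-r(r-1)/16)=o(1)$. Apply Lemma~\ref{lem:dense} and put $k=2K$. Since $2^{d(d+1)/2}=k^{(1/2-o(1))\log k}$, the approximation distinguishes the two cases. The time is $n^{O(r/\kappa)}=n^{o(\log n)}$.
\end{proof}

\subsection{Encoding agreement by backdoor sets}

Both reductions pass through the following problem. An \emph{agreement instance} has a set of \emph{coordinates} and a set of \emph{types}. Each type $u$ has a set $V_u$ of coordinates, its \emph{scope}, and an explicitly listed set $A_u$ of assignments of values to $V_u$, its \emph{elements}. Elements of different types are regarded as distinct. The instance is \emph{consistent} if some assignment to all coordinates restricts to an element of every type.

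The instance also has a list of \emph{layers}. A layer is a rooted tree whose leaves are distinct types. For a node $\nu$, let $V_\nu$ be the intersection of the scopes of the leaves below $\nu$. A set $S$ of elements \emph{satisfies} the layer if we can choose an element of $S\cap A_u$ for each leaf $u$ so that, for every node $\nu$, the elements chosen below $\nu$ coincide on $V_\nu$.

\begin{lemma}\label{lem:enc}
Consider an agreement instance with $N$ types and $\alpha\ge1$ layers. Let $s\ge1$ be an integer and $b=\lceil\log(\alpha(s+1))\rceil+1$. In time polynomial in $s$ and the size of the instance we can construct a 3-CNF formula $F$ such that
\begin{enumerate}
\item[(i)] if the instance is consistent, then $\sbd_t(F)\le N+b$, and
\item[(ii)] if no set of at most $s$ elements satisfies all layers, then $\sbd_t(F)>s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first turn a layer into a series-parallel multigraph with two terminals. Call an assignment to $V_\nu$ \emph{realized} if it is the restriction of an element of a type below $\nu$. For each realized $g$ we define a network $P(\nu,g)$. If $\nu$ is a leaf, then $g$ is an element, and $P(\nu,g)$ is a path of length two with middle vertex $g$. Otherwise, for each child $\pi$ of $\nu$, connect in series the networks $P(\pi,g')$ for all realized $g'$ that extend $g$; then connect the results in parallel. An empty series connection is a single edge. The network of the layer is the series connection of all $P(\text{root},g)$.

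Each element occurs at most once in this network. A series connection is cut when one of its parts is cut, and a parallel connection when all are. So deleting a set $S$ of elements separates the terminals if and only if $S$ satisfies the layer.

Take $s+1$ copies of each layer. For each copy $\lambda$, let $H_\lambda$ be the complete graph $K_{t+2}$ with one edge replaced by the network. The elements are shared by all these graphs, and all other vertices are private to one copy. If $S$ does not satisfy the layer, then $H_\lambda-S$ contains a subdivision of $K_{t+2}$, which has treewidth $t+1$. If it does, then every block of $H_\lambda-S$ lies in the network or in $K_{t+2}$ minus an edge. As $t\ge2$, every subdivision of $H_\lambda-S$ then has treewidth at most $t$.

All vertices of these graphs become variables. We add $b\ge2$ \emph{selector} variables, and give each copy $\lambda$ its own code in $\{0,1\}^b$. For each edge $xy$ of $H_\lambda$, introduce private variables $x_1,\dots,x_{b-1}$, put $x_0=x$ and $x_b=y$, and add the clauses
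\[x_{i-1}\vee x_i\vee\ell_i\qquad(i\in[b]),\]
where $\ell_i$ is the literal of the $i$th selector that is false under the code of $\lambda$. In $\inc(F)$, the edge is thus represented by a path. An assignment to all selectors leaves this path intact exactly if it equals the code of $\lambda$.

For (i), let $S$ consist of the $N$ restrictions of a consistent assignment. It satisfies all layers. After any assignment to $S$ and the selectors, all remaining cycles lie in the subdivision of a single graph $H_\lambda-S$. So the treewidth is at most $t$.

For (ii), let $B$ be a set of at most $s$ variables, and let $S$ be the set of elements in it. Some layer is not satisfied by $S$, and one of its copies $\lambda$ has no private variable in $B$. Set the selectors in $B$ according to the code of $\lambda$, and set the rest of $B$ to false. This satisfies no clause of the copy. So a subdivision of $H_\lambda-S$ survives, and $B$ is not a $t$-backdoor.
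\end{proof}

\subsection{Polynomial size is out of reach}

Here we prove Lemma~\ref{lem:clique}. Let $M=\binom r2$ and $m=M^d$. Let $K=2^\kappa$ satisfy $m^6\le K<2m^6$, and put
\[k:=2mK,\qquad s:=m^{d/2},\qquad q:=1/(Lr\kappa).\]
For large $r$ we have $K\ge16m^4/q$ and $2^d\le k\le m^8\le r^{16d}$. In particular, $s\ge k^{d/16}$.

\paragraph{The code.}
Let $\Omega=[r]^K$. For $T\subseteq[K]$, let $\Omega_T$ be the set of $z\in\Omega$ with $z_u=1$ for all $u\in T$. Take a prime field whose size is between $|\Omega|n^{2/|\Omega|}$ and four times this number, and identify $\Omega$ with a subset of the field. Give the vertices $x$ of $\Gamma$ distinct polynomials $E_x$ of degree less than $|\Omega|/2$.

For $x\ne y$, consider the family of all $T$ such that $E_x$ and $E_y$ coincide on $\Omega_T$. For uniform $z\in\Omega$, the set $\{u:z_u=1\}$ is $(1/r)$-random. If it contains a member of the family, then $E_x(z)=E_y(z)$, which happens with probability less than $1/2$. By Theorem~\ref{thm:pp}, the family has a $q$-cover $\cG(x,y)$.

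\paragraph{The instance.}
Take the complete $M$-ary tree of depth $d$. Index the children of each inner node by the pairs $(v,v')$ with $1\le v<v'\le r$. The coordinates are the non-root nodes of this tree and the members of $[r]\times\Omega$.

A type is a pair $(\ell,u)$ of a leaf $\ell$ and a number $u\in[K]$. Its scope consists of $[r]\times\Omega_{\{u\}}$ and the $d$ non-root nodes on the path to $\ell$. An element $a$ assigns field values to the former and ordered edges of $\Gamma$ to the latter, subject to one condition: if a node with index $(v,v')$ receives the edge $(x,y)$, then
\[a(v,z)=E_x(z)\quad\text{and}\quad a(v',z)=E_y(z)\qquad\text{for all }z\in\Omega_{\{u\}}.\]
Since $r|\Omega_{\{u\}}|=|\Omega|$, each type has at most $(4|\Omega|)^{|\Omega|}n^{2d+2}$ elements.

Every injective map $\lambda$ from the $m$ leaves to $[K]$ gives a layer, in which leaf $\ell$ is the type $(\ell,\lambda(\ell))$. We write $T_\nu$ for the image under $\lambda$ of the leaves below $\nu$.

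Let $F$ be the formula of Lemma~\ref{lem:enc}. There are $mK$ types and at most $K^m$ layers, so $N+b\le k$. A clique $x_1,\dots,x_r$ makes the instance consistent: assign $E_{x_v}(z)$ to $(v,z)$, and $(x_v,x_{v'})$ to every node with index $(v,v')$. It remains to show that if $\Gamma$ has no $r$-clique, then a set $S$ of at most $s$ elements fails some layer.

\paragraph{Certificates.}
A \emph{context} is a node $\nu$ together with an assignment of ordered edges to the non-root nodes on the path to $\nu$. Its \emph{weight} is the number of elements of $S$ whose leaf lies below $\nu$ and that extend this assignment. The weight does not depend on a layer.

Consider a context $c$ of positive weight at an inner node. Its weight is the sum of the weights of its extensions by one child and one edge. Call such an extension \emph{heavy} if it has at least a $1/m$ fraction of the weight of $c$. The new edges of the heavy extensions have at most $2m$ endpoints in total. Let $\cG(c)$ be the union of the covers $\cG(x,y)$ over all pairs of distinct endpoints. With $q'=q/(4m^2)$, we have
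\begin{equation}\label{eq:ctx}
 \sum_{G\in\cG(c)}(q')^{|G|}\le1/2.
\end{equation}
Each $a\in S$ determines contexts $c_0(a),\dots,c_{d-1}(a)$ at the inner nodes above its leaf. A \emph{certificate} consists of an element $a\in S$ and pairwise disjoint sets $G_j\in\cG(c_j(a))\cup\{\emptyset\}$, $0\le j<d$, of total size at least $d/2$.

\begin{claim}
If $S$ satisfies the layer $\lambda$, then the image of $\lambda$ contains all sets of some certificate.
\end{claim}

\noindent
Fix a satisfying choice of elements. It defines a context of positive weight at every node. We walk down from the root. Suppose that we are at an inner node $\nu$ of depth $j$, with context $c$. If the context of some child is not heavy, put $G_j=\emptyset$ and move to that child.

Otherwise all children have heavy contexts. As $\Gamma$ has no $r$-clique, there are two children whose edges give different vertices $x\ne y$ to the same $v\in[r]$. The elements chosen below $\nu$ coincide on $\{v\}\times\Omega_{T_\nu}$, so $E_x$ and $E_y$ coincide on $\Omega_{T_\nu}$. Hence $T_\nu$ contains a nonempty set $G_j\in\cG(c)$. If the sets collected so far have total size at least $d/2$, stop. Together with any element chosen below $\nu$, and empty sets for the remaining depths, they form a certificate. If not, then $|G_j|<M$, and we move to a child $\pi$ with $T_\pi\cap G_j=\emptyset$. This keeps the collected sets disjoint.

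Suppose that the walk reaches a leaf without stopping. Then more than $d/2$ of its steps went to contexts that are not heavy. The final context has weight less than $s/m^{d/2}=1$, a contradiction. This proves the claim.

\medskip
For uniformly random $\lambda$, a fixed set of size $i$ lies in the image with probability at most $(m/K)^i$, and $m/K\le q'/(4m)$. By~\eqref{eq:ctx}, the expected number of certificates contained in the image is at most
\[s\cdot(4m)^{-d/2}\cdot(1+1/2)^d=(3/4)^d<1.\]
So some layer is not satisfied, and Lemma~\ref{lem:enc} gives $\sbd_t(F)>s$. This proves Lemma~\ref{lem:clique}.

\subsection{The constant in the exponent}\label{sub:dense}

Here we prove Lemma~\ref{lem:dense}. Put
\[q:=\kappa^{-16},\qquad m:=2^d,\qquad D:=d(d+1)/2,\qquad s:=2^D-1.\]
The choice of $d$ ensures $2^{d+2}\le qK$ and $D\le\kappa^2/2$.

\paragraph{The instance.}
The coordinates are the members of $[r]$ and the types are the members of $[K]$. Assign to each $v\in[r]$ a vector in $[\kappa]^K$, using every vector equally often, and let $Z_v\subseteq[K]$ be the set of positions where this vector has entry $1$. For uniform $v$, the set $Z_v$ is $(1/\kappa)$-random.

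The scope of type $u$ is $V_u=\{v:u\in Z_v\}$, which has size $r/\kappa$. An element of type $u$ picks a vertex from the $v$th part of $\Gamma$ for each $v\in V_u$, such that these vertices form a clique. For $T\subseteq[K]$, let $V_T=\{v:T\subseteq Z_v\}$. The layers are the complete binary trees of height $d$ whose leaves are labeled injectively by types. If $T_\nu$ is the set of types below $\nu$, then $V_\nu=V_{T_\nu}$.

Let $F$ be the formula of Lemma~\ref{lem:enc}. Here $b\le m\kappa+D+1\le K$. A transversal clique makes the instance consistent, and then $\sbd_t(F)\le2K$. From now on assume that every transversal spans fewer than $\frac34\binom r2$ edges, and fix a set $S$ of at most $s$ elements. We show that it fails some layer.

\paragraph{Points and links.}
A \emph{point} is a pair $e=(a,C)$, where $a\in S$, and $C\subseteq[K]$ contains the type of $a$ and has at most $D$ members. We call $C_e:=C$ its \emph{core}. There are at most $(2K)^D\le2^{\kappa^3}$ points. For $T\subseteq[K]$, two points are \emph{$T$-linked} if their cores are disjoint subsets of $T$ and their elements coincide on $V_T$. Two points are \emph{$Z$-connected} if they are equal or joined by a sequence of links whose sets $T$ are all contained in $Z$. For a set $Y$ of points and $e\in Y$, let
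\[\cF_Y(e):=\{T\setminus C_e: e\text{ is $T$-linked to some point of }Y\}.\]

\begin{lemma}\label{lem:peel}
Every nonempty set $Y$ of points contains a point $e$ such that $\cF_Y(e)$ is $q$-small.
\end{lemma}

\begin{proof}
Suppose not. We will construct a transversal with too many edges.

\emph{A random walk.} Let $p=Lq\kappa$. Call $y\subseteq[K]$ \emph{useful} for $e\in Y$ if it contains a member of $\cF_Y(e)$. By Theorem~\ref{thm:pp}, a $p$-random set is useful with probability at least $1/2$. For each useful $y$, fix a successor in $Y$ that is $T$-linked to $e$ for some $T\subseteq C_e\cup y$. Linked points have disjoint cores, so the core of the successor lies in $y$. One step of the walk samples a $p$-random set conditioned on being useful, and moves to the successor.

The \emph{trace} of a walk is the union of its samples. A walk from $e$ with trace $R$ ends in a point that is $(C_e\cup R)$-connected to $e$. Let $\ell=64\kappa^3$. Given the past, a sample contains a fixed set $G$ with probability at most $(2p)^{|G|}$. Summing over the ways to distribute $G$ among the steps, we see that the trace $R$ of at most $\ell$ steps satisfies
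\begin{equation}\label{eq:trace}
 \Pr[G\subseteq R]\le(2\ell p)^{|G|}.
\end{equation}
Note that $2\ell p\le1$ for large $\kappa$.

\emph{Typical points.} Let $E_0,\dots,E_\ell$ be the walk from an arbitrary point. With entropy measured in nats, the Markov property gives
\[
 \sum_{j=0}^{\ell-1}I(E_{j+1};E_\ell\mid E_j)=\sum_{j=0}^{\ell-1}\bigl(H(E_\ell\mid E_j)-H(E_\ell\mid E_{j+1})\bigr)\le\ln|Y|\le\kappa^3.
\]
So there are $j$ and $e_0$ with $I(E_{j+1};E_\ell\mid E_j=e_0)\le1/64$. For $e\in Y$, let $\mu_e$ be the distribution after $\ell-j-1$ steps from $e$, and let $\mu$ be the distribution after $\ell-j$ steps from $e_0$. The mutual information above is the expected relative entropy of $\mu_e$ with respect to $\mu$, where $e$ is reached by one step from $e_0$.

Call $e$ \emph{typical} if $\mu_e$ and $\mu$ have total variation distance at most $1/8$. By Pinsker's inequality, the relative entropy exceeds $1/32$ for every other point. Hence a step from $e_0$ reaches a typical point with probability at least $1/2$. A $p$-random set therefore contains the core of a typical point with probability at least $1/4$. Since $\kappa p\le\kappa^{-2}$, we obtain:
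\begin{enumerate}
\item[(P1)] With probability at least $1-(3/4)^\kappa$, a $\kappa^{-2}$-random set contains the core of a typical point.
\end{enumerate}

\emph{Typical points are well connected.} Let $e,e'$ be typical. As $\mu_e$ and $\mu_{e'}$ have distance at most $1/4$, we can couple the walks of length $\ell-j-1$ from $e$ and $e'$, including their samples, so that they end in the same point with probability at least $3/4$. Let $R,R'$ be their traces. With probability at least $3/4$, the set $R\cup R'$ belongs to
\[\cF:=\{Z\subseteq[K]: e\text{ and }e'\text{ are $(C_e\cup C_{e'}\cup Z)$-connected}\}.\]
The two traces need not be independent. But if their union contains a set $G$ of size $i\ge1$, then one of them contains $\lceil i/2\rceil$ of its members. So~\eqref{eq:trace} gives
\[
 \Pr[G\subseteq R\cup R']\le2\binom{i}{\lceil i/2\rceil}(2\ell p)^{i/2}\le q_1^{\,i},\qquad\text{where }q_1:=\sqrt{8\ell p}=\sqrt{512L}\,\kappa^{-6}.
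\]
If $\cF$ had a $q_1$-cover, then $R\cup R'$ would belong to $\cF$ with probability at most $1/2$. Thus $\cF$ is not $q_1$-small. For large $\kappa$ we have $3\kappa^3\cdot Lq_1\kappa\le1/\kappa$. By Theorem~\ref{thm:pp}, and since $\cF$ is closed under supersets, a $(1/\kappa)$-random set lies in $\cF$ with probability at least $1-2^{-3\kappa^3}$. The union bound over all pairs $e,e'$ gives:
\begin{enumerate}
\item[(P2)] With probability at least $1-2^{-\kappa^3}$, a $(1/\kappa)$-random set $Z$ has the property that all typical points with cores in $Z$ are $Z$-connected to each other.
\end{enumerate}

\emph{The transversal.} Suppose that $Z_v$ has the property in (P2). A link with $T\subseteq Z_v$ preserves the vertex assigned to $v$, because $v\in V_T$. So all typical points with cores in $Z_v$ assign the same vertex $x_v$ to $v$. Wherever this does not define $x_v$, choose it arbitrarily in the $v$th part.

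Call $(v,v')\in[r]^2$ \emph{good} if $Z_v$ and $Z_{v'}$ have the property in (P2), and $Z_v\cap Z_{v'}$ contains the core of a typical point. The element of that point is a clique that contains $x_v$ and $x_{v'}$. So these vertices are adjacent if $v\ne v'$. For uniform $(v,v')$, the set $Z_v\cap Z_{v'}$ is $\kappa^{-2}$-random. By (P1) and (P2), at least $7/8$ of all pairs are good. Hence a fraction at least $7/8-1/r\ge3/4$ of the pairs with $v\ne v'$ is good. This contradicts our assumption on $\Gamma$.
\end{proof}

\paragraph{Counting the satisfied layers.}
Apply Lemma~\ref{lem:peel} repeatedly, each time removing the point found and placing it last among the remaining ones. This orders the points so that $\cF_Y(e)$ has a $q$-cover $\cG(e)$, where $Y$ consists of $e$ and its predecessors. The members of $\cF_Y(e)$ are disjoint from $C_e$, so we may assume that those of $\cG(e)$ are too.

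A \emph{chain} of length $j\le d$ consists of an element $a\in S$, a leaf $x$ of the binary tree, and sets $G_1,\dots,G_j$, subject to the following condition. Let $C_0$ contain just the type of $a$, and put $C_i=C_{i-1}\cup G_i$. Then, for each $i\in[j]$, the pair $(a,C_{i-1})$ is a point and $G_i\in\cG(a,C_{i-1})$. The sets $C_0,G_1,\dots,G_j$ are thus nonempty and pairwise disjoint. The chain is \emph{complete} if $j=d$ or $|C_j|>D$. It \emph{occurs} in a layer if $x$ is labeled by the type of $a$ and, for each $i$, all types in $G_i$ lie below the ancestor of $x$ at height $i$.

\begin{claim}
If $S$ satisfies a layer, then a complete chain occurs in it.
\end{claim}

\noindent
Fix a satisfying choice of elements. Working upwards, we give each node $\nu$ of height $j$ an occurring chain of length $j$, which starts with a leaf below $\nu$ and the element chosen there. We stop as soon as a chain is complete. The leaves get chains of length $0$.

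The chains at the two children of $\nu$ are not complete, so their final pairs $(a,C_{j-1})$ are points. The two cores lie below different children, and the two elements coincide on $V_{T_\nu}$. So these points are distinct and $T_\nu$-linked. Let $e$ be the later one. Then $T_\nu\setminus C_e$ contains a member of $\cG(e)$, which we append to the chain of $e$. The process stops at the root at the latest. This proves the claim.

\medskip
Consider a fixed complete chain and a uniformly random layer. If $|C_j|>m$, the chain cannot occur. Otherwise, since $m\le K/2$, any prescribed placement of the types in $C_j$ has probability at most $(2/K)^{|C_j|}$. Each type in $G_i$ has at most $2^i$ admissible leaves. Using $2^{d+2}\le qK$, we see that the chain occurs with probability at most
\[
 \frac2K\prod_{i=1}^j\Bigl(\frac{2^{i+1}}K\Bigr)^{|G_i|}
 \le\frac2K\prod_{i=1}^j\bigl(q\,2^{-(d+1-i)}\bigr)^{|G_i|}
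 \le\frac2K\,2^{-D}\prod_{i=1}^jq^{|G_i|}.
\]
The last step uses $\sum_i(d+1-i)|G_i|\ge D$, which holds both when $j=d$ and when $|C_j|>D$.

For fixed $a$, $x$, and $j\ge1$, the sum of $\prod_iq^{|G_i|}$ over all chains is at most $2^{-j}$, by the definition of a $q$-cover. Hence some complete chain occurs with probability at most $s\cdot m\cdot(2/K)\cdot2^{-D}<1$. So $S$ fails some layer, and Lemma~\ref{lem:enc} gives $\sbd_t(F)\ge2^D$. This proves Lemma~\ref{lem:dense}.

\section{Conclusion}

If a formula has a strong $\TW_{\le t}$-backdoor set of size $k$, then one of size $k^{(1/2+o(1))\log k}$ can be found in almost linear time. For $t\ge2$, polynomial size is impossible unless $\FPT=\Wone$, and the constant $1/2$ is optimal under the Strongish Planted Clique Hypothesis. Lemma~\ref{lem:two} uses only monotonicity and definability in MSO. It therefore gives the same size bound for deleting one vertex set from several graphs of bounded treewidth so that all of them get treewidth at most $t$, with the number of graphs as an additional parameter.

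Two questions remain. Does a lower bound of $k^{\Omega(\log k)}$ already follow from $\FPT\ne\Wone$? And can the polylogarithmic factor in the running time of Theorem~\ref{thm:main}, which comes from guessing depths, be removed?

\end{document}
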